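\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fd}{\mathfrak{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Prime number theorems with absolute constants}
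\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the uniform prime number theorem of Kaneko and Thorner and extend it to a larger class of functions. For zero-free regions of classical width, the loss in the exponent of the error term disappears. For wider regions, we prove a bound for the loss and show that it is essentially optimal in our class. For Rankin--Selberg $L$-functions, our constants are independent of the degree and of the base field. In particular, every such $L$-function satisfies a prime number theorem with the de la Vall\'ee Poussin error term and at most one secondary term, once $x$ exceeds an absolute power of the relevant conductors.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

We study how the zeros of an $L$-function near $\re(s)=1$ control the error term in its prime number theorem when both the conductor and the degree vary. The closest earlier work is that of Kaneko and Thorner \cite{KT}, which treats a class $\fS(m)$ of $L$-functions of degree $m$. We improve their main theorem, and we do so in a larger class that requires neither an Euler product nor a functional equation. Let $d,M\geq 1$ and $Q\geq e^{d+M}$, and put
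\[
\cL(t)=\log(Q(|t|+1)^d).
\]
We write $\fL(Q,d,M)$ for the set of functions $F$, holomorphic and nonzero for $\re(s)>1$, with the following three properties.
\begin{enumerate}[(I)]
\item (\emph{Logarithmic derivative}.) There is a complex measure $d\psi$ on $(1,\infty)$ such that
\[
-\frac{F'}{F}(s)=\int y^{-s}\,d\psi(y)\quad(\re(s)>1),\qquad \int\frac{|d\psi(y)|}{y^{1+\epsilon}}\leq\frac{M}{\epsilon}+\log Q\quad(\epsilon>0).
\]
We put $\psi(x)=\int_{(1,x]}d\psi$. For an $L$-function, this is $\sum_{n\leq x}a(n)\Lambda(n)$.
\item (\emph{Continuation and growth}.) There is an integer $r\in[0,M]$ such that $F^*(s)=(1-1/s)^rF(s)$ extends holomorphically to $\re(s)\geq\frac12$, with $F^*(1)\neq 0$ and
\[
|F^*(\sigma+it)|\leq Q(|t|+1)^d|F(2+it)|,\qquad \tfrac12\leq\sigma\leq 2,\quad t\in\R.
\]
\item (\emph{Short intervals}.) Let $W(u,v)=\int_{(e^u,e^v]}y^{-1}|d\psi(y)|$ and $A_T(u)=TW(u,u+1/T)$. Then
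\[
\int_X^{X+1}A_T(u)^2\,du\leq M^2,\qquad T\geq 1,\quad X\geq\cL(T).
\]
\end{enumerate}
Zeros are written $\rho=\beta+i\gamma$ and counted with multiplicity. Part of our result concerns a distinguished zero $\rho_0=\beta_0+i\gamma_0$, not necessarily real, with one more property.
\begin{enumerate}[(I)]
\setcounter{enumi}{3}
\item (\emph{Zero repulsion}.) The zero $\rho_0$ is simple, $\frac34<\beta_0\leq 1-1/Q$, and every other zero with $\beta>\frac34$ satisfies $(1-\beta_0)\cL(\gamma)\geq\exp(-M-(1-\beta)\cL(\gamma))$.
\end{enumerate}
\begin{remark}
All four properties persist when $Q$, $d$, and $M$ increase. No zero-free region is assumed, and there is no pointwise bound on the coefficients.
\end{remark}

For $x>1$ and $H\geq 1$, let $\cZ(x,H)$ be the multiset of zeros of $F$ with $\beta>\frac34$ and
\[
x^{1-\beta}(|\gamma|+3)<H.
\]
Up to constants, these are the zeros for which $|x^\rho/\rho|$ exceeds $x/H$. Our main result says that all of the remaining zeros together contribute little more than a single one could.\footnote{Implied constants are absolute and effectively computable unless a subscript indicates a dependence. The same holds for the positive constants $c$ and $c'$, which may change from one statement to the next, and for $c_1,c_2,c_3$, which are fixed.}

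\begin{theorem}\label{thm:main}
There exist constants $c_1$ and $c_2$, with $c_1c_2\leq\frac12$, such that the following holds. Let $F\in\fL(Q,d,M)$, $x>1$, and $H\geq 1$, and suppose that
\begin{equation}\label{eq:theta}
\theta=\frac{\log(QH^d)}{\log x}\leq c_1.
\end{equation}
\begin{enumerate}[\rm(i)]
\item We have
\[
\psi(x)=rx-\sum_{\rho\in\cZ(x,H)}\frac{x^\rho}{\rho}+O(e^{c_2M}xH^{-1+c_2\theta}).
\]
\item If $\rho_0$ satisfies {\rm(IV)} and $\nu=\min\{1,(1-\beta_0)\log x\}$, then
\[
\psi(x)=rx-\sum_{\rho\in\cZ(x,H)\cup\{\rho_0\}}\frac{x^\rho}{\rho}+O\big(e^{c_2M}(\nu xH^{-1+c_2\theta}+x^{1-c_1/d})\big).
\]
\item If, in addition, $d\psi\geq 0$, $r=1$, and $\rho_0$ is real, then the term $x^{1-c_1/d}$ can be omitted.
\end{enumerate}
\end{theorem}

We now compare this with \cite{KT}. Each $L(s,\pi)\in\fS(m)$ comes with an analytic conductor $C(\pi)$, a zero-free region of width $\delta_\pi(t)$, and a number $\beta_0$ that is either an exceptional real zero or $\frac12$; the details are recalled in Section \ref{sec:final}. Put $\eta_\pi(x)=\inf_{t\geq 3}(\delta_\pi(t)\log x+\log t)$, and define $E_\pi(x)$ by
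\[
\sum_{n\leq x}a_\pi(n)\Lambda(n)=r_\pi x-\frac{x^{\beta_0}}{\beta_0}+\Big(x-\frac{x^{\beta_0}}{\beta_0}\Big)E_\pi(x).
\]

\begin{theorem}[{\cite[Theorem 1.1]{KT}}]\label{thm:KT}
If $L(s,\pi)\in\fS(m)$, $A\geq 2$, and $x\geq C(\pi)^{cA^2m^5}$, then
\[
E_\pi(x)\ll m^5x^{-c'/m^4}+m^{cm^3}A^2e^{-(1-1/A)\eta_\pi(x)}.
\]
\end{theorem}

\begin{remark}
The smoothing parameter in \cite[Lemma 4.4]{KT} is a power of $x$ whose exponent has order $-1/(A^2m^3)$. We therefore read the constant $c'$ in Theorem \ref{thm:KT} as depending on $A$.
\end{remark}

\begin{corollary}\label{cor:KT}
If $L(s,\pi)\in\fS(m)$ and $x\geq C(\pi)^{cm^4}$, then
\[
E_\pi(x)\ll e^{cm}(x^{-c'/m^3}+e^{-(1-\vartheta)\eta_\pi(x)}),\qquad \vartheta=\min\Big\{\frac12,\ c\,\frac{m^4\log C(\pi)+m^3\eta_\pi(x)}{\log x}\Big\}.
\]
If also $\delta_\pi(t)\leq b/\log(C(\pi)t)$ for some $b>0$ and all $t\geq 3$, then $E_\pi(x)\ll_{m,b}e^{-\eta_\pi(x)}$.
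\end{corollary}

Our results go beyond Theorem \ref{thm:KT} in three ways. First, the parameter $A$ is gone. For zero-free regions that are at most as wide as the classical one, which includes all those used in \cite{KT}, the exponent $\eta_\pi(x)$ is attained with no loss. For any region, Corollary \ref{cor:KT} gives $E_\pi(x)\ll e^{cm}(x^{-c'/(Am^3)}+e^{-(1-1/A)\eta_\pi(x)})$ when $x\geq C(\pi)^{cAm^4}$, as one sees by comparing $\eta_\pi(x)$ with $(\log x)/(Am^3)$. Second, the powers of $m$ that remain in the exponents come only from the axioms of $\fS(m)$. We prove much stronger forms of those axioms for the automorphic examples, and the exponent $A^2m^5$ in the range then becomes an absolute constant. Third, Theorem \ref{thm:main} allows exceptional zeros that are not real. This lets us treat Rankin--Selberg $L$-functions for which no standard zero-free region is known.

One would like to remove the factor $H^{c_2\theta}$ altogether and to let $x$ be an arbitrarily small power of $Q$. Neither is possible.

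\begin{theorem}\label{thm:sharp}
Let $d\geq 1$ be an integer, let $Q\geq e^{d+8}$, and define $\theta$ as in \eqref{eq:theta}.
\begin{enumerate}[\rm(i)]
\item If $H\geq e^{64}$ and $0<\theta_0\leq 1$, then there exist $F\in\fL(Q,d,8)$ with $r=0$ and $x$ with $\theta_0/4\leq\theta\leq\theta_0$ such that $\cZ(x,H)$ is empty and $|\psi(x)|\gg\theta xH^{-1+\theta/64}$.
\item There exists $F\in\fL(Q,d,8)$ with $r=0$ such that, for $x=eQ$, the multiset $\cZ(x,\log Q)$ is empty and $|\psi(x)|\gg x$.
\end{enumerate}
\end{theorem}

Thus, for bounded $M$, Theorem \ref{thm:main}(i) is optimal apart from the values of the constants and a factor of $\theta$. Our examples are not $L$-functions, so they do not decide whether the loss is needed within $\fS(m)$.

The use of density estimates to reach the exponent $\eta$ goes back to Pintz \cite{Pintz}. For a fixed zeta function, his loss was reduced by Johnston \cite{Johnston} and Broucke \cite{Broucke}, and Bellotti \cite{Bellotti} removed it for $\zeta(s)$ and the Vinogradov--Korobov region. Broucke also showed that a loss of the above shape occurs for Beurling zeta functions. Like his examples, ours adapt a construction of Diamond, Montgomery, and Vorhauer \cite{DMV}. None of these works is uniform in a conductor or a degree.

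Section \ref{sec:apps} states our results for automorphic $L$-functions. Section \ref{sec:zeros} contains a log-free zero density estimate, and Section \ref{sec:proof} proves Theorems \ref{thm:main} and \ref{thm:sharp}. The sieve and the zero repulsion that make the constants absolute are in Section \ref{sec:RS}. The remaining proofs are in Section \ref{sec:final}.

\section{Applications}\label{sec:apps}

Write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. By an \emph{$L$-function of degree $k$}, we mean a series $F(s)=\sum\lambda(n)n^{-s}$ with $\lambda(1)=1$ and $-F'/F(s)=\sum a(n)\Lambda(n)n^{-s}$, both absolutely convergent for $\re(s)>1$, such that
\[
\xi(s)=(s(1-s))^rq^{s/2}F(s)\prod_{j=1}^k\Gamma_\R(s+\mu_j)
\]
is entire of order $1$ and $\xi(s)/\overline{\xi(1-\bar s)}$ is a constant of modulus $1$. Here $q\geq 1$, $\re(\mu_j)\geq -1$, and $r\in[0,k]$ is the order of the pole of $F$ at $s=1$. Its analytic conductor is $C(F)=q\prod_j(|\mu_j|+3)\geq 3^k$.

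Let $K$ be a number field. Let $\pi$ and $\pi'$ be cuspidal automorphic representations of $\mathrm{GL}_m(\mathbb{A}_K)$ and $\mathrm{GL}_{m'}(\mathbb{A}_K)$, whose central characters are unitary and trivial on the diagonally embedded positive reals. We may assume that $m'\leq m$. Put
\[
F(s)=L(s,\pi\times\pi'),\qquad F_1(s)=L(s,\pi\times\tilde\pi),\qquad F_2(s)=L(s,\pi'\times\tilde\pi').
\]
After collecting ideals by their norms, these are $L$-functions in the above sense, holomorphic away from $s=1$; see \cite[Section 2]{HT2}. For $F$, we have $r=1$ if $\pi'=\tilde\pi$ and $r=0$ otherwise. Denote the coefficients of their negative logarithmic derivatives by $a(n)\Lambda(n)$, $a_1(n)\Lambda(n)$, and $a_2(n)\Lambda(n)$. Then
\begin{equation}\label{eq:CS}
a_1(n)\geq 0,\qquad a_2(n)\geq 0,\qquad |a(n)|^2\leq a_1(n)a_2(n).
\end{equation}
This is due to Brumley \cite[Appendix]{ST}. Over any $K$, it also follows from the nonnegativity of the coefficients of $\log L(s,\Pi\times\tilde\Pi)$ \cite[Lemma a]{HR}, applied to $\Pi=\pi^{\boxplus j}\boxplus(\tilde\pi'\otimes|\det|^{it})^{\boxplus l}$ for all $j$, $l$, and $t$. Define
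\[
\fd=mm'[K:\Q],\qquad \cC=C(F)C(F_1)C(F_2).
\]
Then $\fd$ is the degree of $F$, and $\fd\leq\log\cC\ll(m+m')\log(C(\pi)C(\pi'))$ by the conductor bounds in \cite[Section 2.2]{HT2}. Taking $\pi'$ trivial gives the standard $L$-function $L(s,\pi)$.

Our starting point is a Brun--Titchmarsh inequality that applies to $F_1$ and $F_2$.

\begin{theorem}\label{thm:BT}
Let $G$ be an $L$-function of degree $k$ with a simple pole at $s=1$ and with coefficients $a_G(n)\geq 0$. If $T\geq 1$ and $x\geq(C(G)T^k)^c$, then
\[
\sum_{x<n\leq xe^{1/T}}a_G(n)\Lambda(n)\ll\frac{x}{T}.
\]
\end{theorem}

In the corresponding bound of \cite{ST,KT}, the conductor is raised to a power that is polynomial in the degree. That is the main source of the powers of $m$ in Theorem \ref{thm:KT}.

\begin{proposition}\label{prop:class}
We have $L(s,\pi\times\pi')\in\fL(\cC^{2c},c\fd,c)$. Let $\rho_0$ be a simple zero with $\beta_0>\frac34$, assumed real if $\pi'=\tilde\pi$. Then $\rho_0$ satisfies {\rm(IV)} with $Q=\cC^{2c}(|\gamma_0|+1)^{c\fd}$, $d=c\fd$, and $M=c$.
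\end{proposition}

Thus Theorem \ref{thm:main} holds for $L(s,\pi\times\pi')$ with absolute constants once $x\geq\cC^c$. Over $\Q$, we can even replace $\cC$ by the conductor of the $L$-function itself, at the price of a polynomial factor in the error term. This matters only when $m$ is much larger than $m'$.

\begin{theorem}\label{thm:own}
Let $K=\Q$, $x>1$, and $H\geq 1$. If $\theta=\log(C(F)H^{mm'})/\log x\leq c'$, then
\[
\sum_{n\leq x}a(n)\Lambda(n)=rx-\sum_{\rho\in\cZ(x,H)}\frac{x^\rho}{\rho}+O((mm')^cxH^{-1+c\theta}).
\]
\end{theorem}

The next theorem is unconditional and makes no self-duality assumption.

\begin{theorem}\label{thm:all}
Let $x\geq\cC^c$, and put
\[
H=\exp\Big(\frac{c'\log x}{\log\cC+\sqrt{\fd\log x}}\Big).
\]
Then $\cZ(x,H)$ has at most one element $\rho_0$, and
\[
\sum_{n\leq x}a(n)\Lambda(n)=rx-\frac{x^{\rho_0}}{\rho_0}+O\Big(\frac{x}{H}\Big),
\]
where the second term is absent if $\cZ(x,H)$ is empty. If $\rho_0$ exists, then the error term is $O(\nu x/H+x^{1-c'/\fd})$, with $\nu$ as in Theorem \ref{thm:main}. If $\pi'=\tilde\pi$ and $\beta_1=\max(\{\beta>\frac34\colon F(\beta)=0\}\cup\{\frac12\})$, then
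\[
\sum_{n\leq x}a(n)\Lambda(n)=\Big(x-\frac{x^{\beta_1}}{\beta_1}\Big)\Big(1+O\Big(\frac1H\Big)\Big).
\]
\end{theorem}

In \cite[Section 2]{KT}, an error term of this strength requires that $K=\Q$, that $\pi'\in\{\tilde\pi,\tilde\pi'\}$, and that $x\geq(C(\pi)C(\pi'))^{c(mm')^8}$. For general pairs, the saving there is $(\log x)^{-1/(mm')}$, in a range that is exponential in the conductors. Harcos and Thorner \cite{HT1} saved any power of $\log x$, and Thorner \cite{Thorner} recently did so for $\log x\gg_{m,K,\pi',\epsilon}C(\pi)^\epsilon$. Both results are ineffective, and neither has a secondary term. Theorem \ref{thm:all} shows, effectively and in a polynomial range, that a single zero accounts for the entire gap between these bounds and the classical one. We cannot exclude this zero, which may depend on $x$.

\begin{corollary}\label{cor:PIT}
Let $K\neq\Q$ have degree $n_K$ and absolute discriminant $D_K$, and define $\beta_1$ as above for $\zeta_K(s)$. If $x\geq D_K^c$, then
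\[
\sum_{\mathrm{N}\mathfrak{p}^j\leq x}\log\mathrm{N}\mathfrak{p}=\Big(x-\frac{x^{\beta_1}}{\beta_1}\Big)\Big(1+O\Big(\exp\Big(-\frac{c'\log x}{\log D_K+\sqrt{n_K\log x}}\Big)\Big)\Big).
\]
\end{corollary}

The prime ideal theorems contained in \cite{TZ,TZh} require $x\geq(D_Kn_K^{n_K})^c$. Corollary \ref{cor:PIT} is stronger for fields of small root discriminant.

\section{Zeros of functions in $\fL(Q,d,M)$}\label{sec:zeros}

Since $d+M\leq\log Q$, we have $M\leq\cL(t)$, and $\cL(t')\ll\cL(t)$ whenever $|t'|\leq 2|t|+3$. Let $\cD(t)$ be the multiset of zeros with $|\rho-2-it|\leq\frac75$.

\begin{lemma}\label{lem:local}
If $F$ satisfies {\rm(I)} and {\rm(II)}, then $\#\cD(t)\ll\cL(t)$ and
\begin{equation}\label{eq:partial}
\frac{F'}{F}(s)+\frac{r}{s-1}=\sum_{\rho\in\cD(t)}\frac{1}{s-\rho}+O(\cL(t)),\qquad |s-2-it|\leq\tfrac43.
\end{equation}
If $0<\epsilon\leq\frac14$, then
\begin{equation}\label{eq:disc}
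\#\{\rho\colon|\rho-1-it|\leq\epsilon\}\ll\sum_{\rho\in\cD(t)}\re\frac{\epsilon}{1+\epsilon+it-\rho}\ll M+\epsilon\cL(t).
\end{equation}
\end{lemma}
\begin{proof}
By (I), $|F'/F|\leq 2\log Q$ for $\re(s)\geq 2$. With (II), this gives $|F^*(s)|\leq e^{O(\cL(t))}|F^*(2+it)|$ for $|s-2-it|\leq\frac32$. The first two claims follow from the theorems of Jensen and Borel--Carath\'eodory \cite[Lemmas 6.1 and 6.3]{MV}. For \eqref{eq:disc}, take real parts in \eqref{eq:partial} at $s=1+\epsilon+it$ and use (I). Every term of the sum is positive, and the zeros in the disc contribute at least $\frac14$ each.
\end{proof}

We detect zeros by Tur\'an's method, as in \cite{Gallagher,ST}. We use the following form of his second main theorem \cite[Lemma 4.1]{ST}: given at most $J$ complex numbers $z_1,z_2,\ldots$, there is an integer $l\in[J,2J]$ such that $|\sum_jz_j^l|\geq(|z_1|/50)^l$.

\begin{lemma}\label{lem:Turan}
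Let $F$ satisfy {\rm(I)} and {\rm(II)}. Let $T\geq 1$, $0<\epsilon\leq 10^{-4}$, and $V\geq 1+\log M+\epsilon\cL(T)$, and suppose that
\begin{equation}\label{eq:mean}
\epsilon\int_{\cL(T)}^\infty A_T(u)^2e^{-\epsilon u}\,du\leq e^{2V}.
\end{equation}
Call a zero with $\beta\geq 1-\epsilon$ and $|\gamma|\leq T$ \emph{sparse} if at most $V$ zeros lie within distance $2000\epsilon$ of $1+i\gamma$. Then there are at most $e^{O(V)}$ sparse zeros.
\end{lemma}
\begin{proof}
Let $\rho_1$ be sparse, let $|t-\gamma_1|\leq\epsilon$, and put $s=1+\epsilon+it$. Define $d\chi(u)=e^{-u}d\psi(e^u)-r\,du$ on $(0,\infty)$ and $p_k(v)=v^ke^{-v}/k!$. The left side of \eqref{eq:partial} is $-\int e^{-(s-1)u}d\chi(u)$. We differentiate $k\geq 1$ times and apply Cauchy's estimate to the remainder on a disc of radius $\frac13$. This gives
\[
-\epsilon\int_0^\infty p_k(\epsilon u)e^{-itu}\,d\chi(u)=\sum_{\rho\in\cD(t)}\Big(\frac{\epsilon}{s-\rho}\Big)^{k+1}+O((3\epsilon)^k\epsilon\cL(T)).
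\]
Since $\epsilon^2|s-\rho|^{-2}\leq\re(\epsilon/(s-\rho))$, the zeros with $|s-\rho|>1000\epsilon$ contribute $O(1000^{-k}e^V)$ by \eqref{eq:disc}. At most $V$ zeros remain, and $|s-\rho_1|\leq 3\epsilon$. Let $J=\lceil cV\rceil$ with $c$ large. By Tur\'an's theorem, the remaining zeros contribute at least $150^{-k-1}$ in modulus for some $k$ with $J\leq k+1\leq 2J$.

If $u\leq\cL(T)+1$, then $\epsilon u\leq k/3000$, so $p_k(\epsilon u)\leq(e\epsilon u/k)^ke^{-\epsilon u}\leq 1000^{-k}e^{-\epsilon u}$. By (I), these $u$ also contribute $O(1000^{-k}e^V)$. Hence
\[
S_k(t)=\epsilon\int_{u>\cL(T)+1}p_k(\epsilon u)e^{-itu}\,d\chi(u)\qquad\text{satisfies}\qquad|S_k(t)|\geq\tfrac12150^{-2J}.
\]

For a finite measure $\omega$, the Fourier transform of $u\mapsto T\omega((u,u+1/T])$ has modulus $\gg|\widehat\omega(t)|$ when $|t|\leq 2T$. Plancherel's theorem, the bound $p_k(v)\leq 2^ke^{-v/2}$, and \eqref{eq:mean} therefore give
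\[
\int_{-2T}^{2T}|S_k(t)|^2\,dt\ll 4^k\epsilon^2\int_{\cL(T)}^\infty(A_T(u)+r)^2e^{-\epsilon u}\,du\ll 4^k\epsilon e^{2V}.
\]
Summing over $k$, we find that the intervals $[\gamma_1-\epsilon,\gamma_1+\epsilon]$ attached to the sparse zeros cover a set of measure at most $\epsilon e^{O(V)}$. By sparseness, no point lies in more than $V$ of them.
\end{proof}

For $\sigma\leq 1$, let $N(\sigma,T)$ count the zeros with $\beta\geq\sigma$, $\beta>\frac34$, and $|\gamma|\leq T$. Let $N^*(\sigma,T)$ be the same count with the distinguished zero $\rho_0$, if there is one, left out.

\begin{theorem}\label{thm:density}
There is a constant $c_3\geq 1$ such that if $F\in\fL(Q,d,M)$, $\sigma\leq 1$, and $T\geq 1$, then $N(\sigma,T)\leq e^{c_3M+c_3(1-\sigma)\cL(T)}$. If $\rho_0$ satisfies {\rm(IV)}, then
\[
N^*(\sigma,T)\leq\min\{1,(1-\beta_0)\cL(T)\}e^{c_3M+c_3(1-\sigma)\cL(T)}.
\]
\end{theorem}
\begin{proof}
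Let $\epsilon=1-\sigma$; by a limiting argument, we may assume that $\epsilon>0$. If $\epsilon>10^{-4}$, then the bound $N(\sigma,T)\ll T\cL(T)$ from Lemma \ref{lem:local} suffices. Otherwise, take $V=c(M+\epsilon\cL(T))$ with $c$ large. By (III), the left side of \eqref{eq:mean} is at most $2M^2$, and by \eqref{eq:disc}, every zero that we count is sparse. Lemma \ref{lem:Turan} gives the first claim. If $N^*(\sigma,T)\neq 0$, then (IV) gives $1\leq(1-\beta_0)\cL(T)e^{M+\epsilon\cL(T)}$. The second claim follows after increasing $c_3$ by $1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

\subsection{Preliminaries}

The compactly supported weights in \cite{KT,TZ} are convolutions whose order grows with the degree, and this costs a factor like $d^d$. We use instead a weight whose transform is almost compactly supported on vertical lines. Write $y_+=\max\{y,0\}$.

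\begin{lemma}\label{lem:weight}
Let $\ell,T\geq 1$. Define
\[
\phi(u)=\phi_0T\Big(\frac{\sin(Tu/4)}{Tu/4}\Big)^4e^{-u^2/(4\ell)},\qquad\Phi(z)=\int_\R\phi(u)e^{-zu}\,du,
\]
with $\phi_0$ chosen so that $\Phi(0)=1$. Then $\phi_0\asymp 1$, and $\phi(u)\gg T$ for $|u|\leq 1/T$. The function $\Phi$ is entire, and for $z=\alpha+it$, we have
\begin{equation}\label{eq:Phi}
\Phi(z)\ll e^{\ell\alpha^2-\ell(|t|-T)_+^2},\qquad\Phi(z)-1\ll|z|e^{\ell\alpha^2}/T.
\end{equation}
\end{lemma}
\begin{proof}
Only \eqref{eq:Phi} needs proof. The fourth power equals $\int e^{ivu}p(v)\,dv$, where $p$ is a probability density supported on $[-T,T]$ and bounded by $2/T$. Hence
\[
\Phi(z)=\phi_0T\sqrt{4\pi\ell}\int e^{\ell(z-iv)^2}p(v)\,dv\ll e^{\ell\alpha^2}\sqrt{\ell}\int_{-T}^Te^{-\ell(t-v)^2}dv,
\]
which gives the first bound. The second follows from $|e^{-zu}-1|\leq|zu|e^{|\alpha u|}$ and $|\alpha u|-u^2/(4\ell)\leq\ell\alpha^2$.
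\end{proof}

Put $c_1=\min\{10^{-3},1/(40c_3)\}$ and $c_2=2c_3+1$. Until the end of Section \ref{sec:end}, we assume that $F$ satisfies (I) and (II) and that \eqref{eq:theta} holds. We set
\[
U=\log x,\qquad\ell=\log Q,\qquad T=x^{2c_1/d},
\]
and we use Lemma \ref{lem:weight} with these parameters. By \eqref{eq:theta},
\begin{equation}\label{eq:params}
d+M\leq\ell\leq\theta U,\qquad T\geq\max\{H^2,e^2\},\qquad QT\leq x^{3c_1},\qquad\cL(2T)\leq 5c_1U.
\end{equation}
Let $\Psi(v)=e^{-v}\psi(e^v)$ for $v\geq 0$ and $\Psi(v)=0$ for $v<0$. For $j\in\{0,1\}$, put
\[
I_j(v)=\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}-\frac{F'}{F}(s)\Phi(s-1)e^{(s-1)v}\frac{ds}{s^j}.
\]
By Laplace inversion,
\begin{equation}\label{eq:inversion}
I_0(v)=\int\phi(v-u)e^{-u}\,d\psi(e^u),\qquad I_1(v)=\int\phi(u)\Psi(v-u)\,du.
\end{equation}

\begin{lemma}\label{lem:explicit}
If $j\in\{0,1\}$ and $U/2\leq v\leq 3U$, then
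\[
I_j(v)=r-\sum_{\beta>3/4,\ |\gamma|\leq 2T}\frac{\Phi(\rho-1)e^{(\rho-1)v}}{\rho^j}+O\Big(\frac{1}{QT}\Big).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}, the area integral of $|F'/F|$ over $[\frac34,2]\times[t,t+1]$ is $O(\cL(t))$. By averaging and \eqref{eq:Phi}, there is a line $\re(s)=\sigma_0\in[\frac34,\frac45]$, free of zeros, on which the integral is $O(e^{\ell/16-v/5}T\cL(T))$. Similarly, there are heights tending to $\pm\infty$ at which the horizontal integrals tend to zero. We move the contour to this line. The same bound holds for the terms with $\frac34<\beta\leq\sigma_0$ and $|\gamma|\leq 2T$, and it is $O(1/(QT))$ by \eqref{eq:params}. Since $e^{\ell(1-\beta)^2+(\beta-1)v}\leq 1$, the zeros with $|\gamma|>2T$ contribute
\[
\ll\sum_{k\geq 0}\ell(T+k)e^{-\ell(T+k)^2}\ll\frac{1}{QT}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unsmooth}
Suppose that
\begin{equation}\label{eq:Bprime}
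W(v,v+y)\leq B'\sqrt{y}\qquad\text{for }U/2\leq v\leq 2U\text{ and }1/T\leq y\leq 1.
\end{equation}
Then $\psi(x)/x=I_1(U)+O(B'/\sqrt{T}+1/(QT))$.
\end{lemma}
\begin{proof}
By (I) with $\epsilon=1/v$, we have $|\Psi(v)|\leq W(0,v)\ll U(v+1)$ for $v>0$. If $|v-U|\leq U/4$, then splitting $\psi(e^v)$ at $e^{U/2}$ and using \eqref{eq:Bprime} gives
\[
\Psi(v)\ll B'+U^2e^{-U/4}\ll B'+1/(QT).
\]
Also, $|\Psi(v')-\Psi(v)|\leq(v'-v)|\Psi(v)|+W(v,v')$ for $0<v<v'$. Using this when $|u|\leq 1$ and the preceding bound otherwise, we obtain
\[
\Psi(U-u)-\Psi(U)\ll B'(|u|+1/T)^{1/2}+1/(QT),\qquad|u|\leq U/4.
\]
When $|u|>U/4$, the left side is $O(u^2)$, while $e^{-u^2/(4\ell)}\leq 1/x$. We integrate against $\phi(u)$ and use \eqref{eq:inversion}.
\end{proof}

\subsection{Estimating the sum over zeros}

Let $\cE$ be either empty or $\{\rho_0\}$, where $\rho_0$ is a simple zero with $\beta_0>\frac34$. Put $b_0=0$ in the first case and $b_0=|1-1/\rho_0|\leq 1$ in the second. The count $N^*$ omits $\cE$.

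\begin{proposition}\label{prop:general}
Assume \eqref{eq:Bprime}, and suppose that
\begin{equation}\label{eq:B}
N^*(\sigma,t)\leq Be^{c_3(1-\sigma)\cL(t)}\qquad\text{for }\sigma\leq 1\text{ and }1\leq t\leq 2T.
\end{equation}
Then
\[
\frac{\psi(x)}{x}=r-\sum_{\rho\in\cZ(x,H)\cup\cE}\frac{x^{\rho-1}}{\rho}+O\Big(BH^{-1+c_2\theta}+\frac{B'+b_0+1/Q}{\sqrt{T}}\Big).
\]
\end{proposition}
\begin{proof}
We order the zeros by $w(\rho)=(1-\beta)U+\log(|\gamma|+3)$. With $h=\log H$, the multiset $\cZ(x,H)$ is defined by $w(\rho)<h$. Let $n(v)$ count the zeros outside $\cE$ with $\beta>\frac34$, $|\gamma|\leq 2T$, and $w(\rho)\leq v$. By \eqref{eq:B}, we have $n(v)\leq B\exp(c_3v\cL_v/U)$, where $\cL_v=\cL(\min\{e^v,2T\})$. If $v\geq h$, then $\cL_v\leq 2\theta U+d(v-h)$ and $\cL_v\leq 5c_1U$. Since $dh\leq c_1U$, it follows that
\[
v\cL_v=h\cL_v+(v-h)\cL_v\leq 2\theta hU+6c_1U(v-h).
\]
Therefore,
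\begin{equation}\label{eq:n}
n(v)\leq BH^{2c_3\theta}e^{(v-h)/4},\qquad v\geq h.
\end{equation}

Apply Lemmas \ref{lem:explicit} and \ref{lem:unsmooth}. By \eqref{eq:Phi}, the term of $I_1(U)$ that belongs to $\rho$ is $\ll e^{\ell(1-\beta)-w(\rho)}\leq e^{-(1-\theta)w(\rho)}$. By \eqref{eq:n}, the zeros outside $\cZ(x,H)\cup\cE$ thus contribute
\[
\ll\sum_{k\geq 0}e^{-(1-\theta)(h+k)}n(h+k+1)\ll BH^{-1+c_2\theta}.
\]
For each of the other zeros, replacing $\Phi(\rho-1)$ by $1$ costs $O(|1-1/\rho|/T)$. The total cost is $O((n(h)+b_0)/T)$, which is acceptable since $T\geq H$. Finally, the zeros in $\cZ(x,H)$ have $|\gamma|<2T$. If $|\gamma_0|>2T$, then inserting the term $x^{\rho_0-1}/\rho_0$ costs $O(b_0/T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

Let $v$ and $y$ be as in \eqref{eq:Bprime}, with $y\leq\frac12$. If $v-y\leq u\leq v$, then $A_{1/(2y)}(u)\geq W(v,v+y)/(2y)$. Thus (III) gives $W(v,v+y)\leq 2M\sqrt y$. Bisecting longer intervals, we obtain \eqref{eq:Bprime} with $B'=3M$. Note that $T^{-1/2}=x^{-c_1/d}\leq 1/H$. By Theorem \ref{thm:density}, we can apply Proposition \ref{prop:general} with $\cE$ empty and $B=e^{c_3M}$, which gives (i). Under (IV), we can also apply it with $\cE=\{\rho_0\}$ and $B=\nu e^{c_3M}$, which gives (ii).

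In the situation of (iii), we have $b_0+1/Q\ll\nu$, so it suffices to prove \eqref{eq:Bprime} with $B'\ll B=\nu e^{c_3M}$. Let $U/2\leq v\leq 3U$. Since $d\psi\geq 0$, \eqref{eq:inversion} shows that $TW(v,v+1/T)\ll I_0(v)$. In Lemma \ref{lem:explicit}, the pole and the zero $\beta_0$ together contribute $1-\Phi(\beta_0-1)e^{(\beta_0-1)v}\ll\nu$, by \eqref{eq:Phi}. Each other zero contributes $O(e^{-(1-\beta)U/4})$, for a total of
\[
\ll\sum_{k\geq 0}e^{-k}N^*\Big(1-\frac{4(k+1)}{U},2T\Big)\leq B\sum_{k\geq 0}e^{-k+20c_1c_3(k+1)}\ll B.
\]
Hence $W(v,v+1/T)\ll B/T$. Summing over consecutive intervals gives $W(v,v+y)\ll By$ in the range of \eqref{eq:Bprime}, as required. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We begin with a general construction. Let $\ell\geq 1$ and $0<b\leq\ell$. Let $\omega$ be a probability density supported on $[\ell,\ell+b]$ with $\omega\leq 2/b$, and put $\Omega(z)=\int e^{-zv}\omega(v)\,dv$. For $\rho_1=1-\delta+i\tau$ with $\delta>0$, define
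\[
F(s)=1-\Omega(s-\rho_1).
\]
This function is entire, its zeros have $\beta\leq 1-\delta$, and $|F(2+it)|\geq\frac12$. Expanding $\log F$ gives
\[
d\psi(e^v)=-e^{\rho_1v}R(v)\,dv,\qquad R(v)=\sum_{j\geq 1}\frac{v}{j}\,\omega^{*j}(v).
\]
A random walk with step density $\omega$ visits an interval of length $b$ at most twice. Hence $\sum_j\omega^{*j}\leq 4/b$. As $\ell\leq v/j\leq 2\ell$ on the support of $\omega^{*j}$, we have $0\leq R\leq 8\ell/b$, and $R(v)=0$ for $v<\ell$. Consequently, if $e^{\delta\ell}\geq\ell/b$, then $|d\psi(y)|\leq 8\,dy$, so (I) and (III) hold with $M=8$.

For (ii), take $\ell=\log Q$, $b=1$, $\omega$ uniform, $\tau=0$, and $e^{\delta\ell}=\ell$. Then $|F(s)|\leq 1+\sqrt{eQ}\leq Q/2$ for $\re(s)\geq\frac12$, so (II) holds. With $x=eQ$, every zero has $x^{1-\beta}\geq\ell$, and $|\psi(x)|=\int_\ell^{\ell+1}e^{(1-\delta)v}v\,dv\geq Q$.

For (i), take
\[
k=\lceil 8/\theta_0\rceil,\qquad\ell=\tfrac18\log(QH^d)\geq 8d,\qquad\tau=\sqrt H,\qquad b=\ell H^{-1/(8k)}.
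\]
Let $\omega$ be the density of $\ell+X_0+\cdots+X_d$, where the $X_j$ are independent, $X_0$ is uniform on $[0,b/2]$, and the others are uniform on $[0,b/(2d)]$. If $\alpha\geq 0$ and $\re(z)\geq-\alpha$, then
\begin{equation}\label{eq:Omega}
|\Omega(z)|\leq e^{2\alpha\ell},\qquad\text{and}\qquad|\Omega(z)|\leq e^{2\alpha\ell}\Big(\frac{4d}{b|z|}\Big)^d\leq e^{2\alpha\ell}\tau^{-d/2}\quad\text{if }|z|\geq\frac{\tau}{2}.
\end{equation}
The integral of $R$ over $[k\ell,k\ell+kb]$ is at least $\ell$, and $b\tau\geq 1$. Thus there is a point $v_0$ in this interval with $\int_{v_0}^{v_0+1/\tau}R\geq\ell/(2kb\tau)$. We now define $\delta$ by $e^{\delta v_0}=2\tau$. Then $\delta\leq 1$, and $e^{\delta\ell}\geq\tau^{1/(2k)}\geq\ell/b$. Since $e^\ell=Q^{1/8}\tau^{d/4}$, treating $|t|\geq\tau/2$ and $|t|<\tau/2$ separately in \eqref{eq:Omega} gives $|F(\sigma+it)|\leq 2Q^{1/8}(|t|+1)^d$ for $\sigma\geq\frac12$. Hence $F\in\fL(Q,d,8)$.

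The argument of $e^{\rho_1v}$ changes by one radian on $[v_0,v_0+1/\tau]$. So for $x=e^{v_0}$ or $x=e^{v_0+1/\tau}$, we have
\[
|\psi(x)|\gg e^{(1-\delta)v_0}\frac{\ell}{kb\tau}\gg\frac{x}{k}H^{-1+1/(8k)}.
\]
Here $8/(3k)\leq\theta\leq 8/k$, which gives the stated bounds for $\theta$ and $|\psi(x)|$. A zero with $|\gamma|\geq\tau/2$ has $x^{1-\beta}(|\gamma|+3)\geq\tau^2=H$. For a zero with $|\gamma|<\tau/2$, \eqref{eq:Omega} gives $e^{2(1-\beta)\ell}\geq\tau^{1/2}$, so $x^{1-\beta}\geq\tau^{k/4}\geq H$. Thus $\cZ(x,H)$ is empty. \qed

\section{Properties (I)--(IV) for Rankin--Selberg $L$-functions}\label{sec:RS}

\begin{lemma}\label{lem:L}
Let $G$ be an $L$-function of degree $k$, and put $C=C(G)$. Then $G$ satisfies the bound in {\rm(II)} with $Q=C^c$ and $d=ck$. For $s=\sigma+it$ with $1<\sigma\leq 2$, we have
\begin{equation}\label{eq:Hadamard}
\sum_\omega\re\frac{1}{s-\omega}=\re\frac{r}{s-1}+\re\frac{G'}{G}(s)+O(\log(C(|t|+1)^k)),
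\end{equation}
where $\omega$ runs over the zeros of $\xi$ and the numbers $-\mu_j$. These include all zeros of $G$ with $\beta>0$, and every term on the left is nonnegative.
\end{lemma}
\begin{proof}
The Hadamard factorization and the functional equation give $\re(\xi'/\xi)(s)=\sum_\rho\re(s-\rho)^{-1}$; see \cite[Theorem 5.6]{IK}. Then \eqref{eq:Hadamard} follows from $\frac{\Gamma'}{\Gamma}(z)=\frac{\Gamma'}{\Gamma}(z+1)-\frac1z$ and Stirling's formula. For $\frac12\leq\sigma\leq 2$, the same identity gives
\[
\Big|\frac{\xi(s)}{\xi(2+it)}\Big|=\prod_\rho\frac{|s-\rho|}{|2+it-\rho|}\leq 1.
\]
Since $\Gamma_\R(2+it+\mu_j)/\Gamma_\R(s+\mu_j)\ll|t|+|\mu_j|+3$ and $|(2+it)(1+it)/s^2|\leq 8$, we obtain (II).
\end{proof}

In particular, if $a_G(n)\geq 0$ and $r=1$, then
\begin{equation}\label{eq:Mertens}
\sum_n\frac{a_G(n)\Lambda(n)}{n^{1+\epsilon}}\leq\frac1\epsilon+O(\log C(G)),\qquad\epsilon>0.
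\end{equation}

We prove Theorem \ref{thm:BT} with Selberg's sieve, as in \cite[Section 6]{ST}. There one sifts by rational primes, and the inverse Euler factors enter the remainder term. Without the Ramanujan conjecture, these can be very large. We avoid them by treating each term of $\log G$ as a separate prime.

\begin{proof}[Proof of Theorem \ref{thm:BT}]
Put $C=C(G)$ and $b(n)=a_G(n)\Lambda(n)/\log n\geq 0$ for $n\geq 2$, so that $G(s)=\exp\sum b(n)n^{-s}$. The coefficients $\lambda^+(n)$ of $G$ and $\lambda^-(n)$ of $1/G$ are
\[
\lambda^\pm(n)=\sum_{j\geq 0}\frac{(\pm 1)^j}{j!}\sum_{n_1\cdots n_j=n}b(n_1)\cdots b(n_j),
\]
so $|\lambda^-|\leq\lambda^+$. By \eqref{eq:Mertens}, there is a number $\ell\ll\log C$ such that $\ell\geq k$, $G(2)\leq e^\ell$, and $-G'/G(1+\epsilon)\leq 1/\epsilon+\ell$ for all $\epsilon>0$. Let
\[
z=x^{1/24},\qquad S(y)=\sum_{n\leq y}\frac{\lambda^+(n)}{n},\qquad f(n)=\frac{S(z/n)}{S(z)}.
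\]
Then $0\leq f\leq 1$, $f(1)=1$, and $f(n)=0$ for $n>z$. Define
\[
w(n)=\sum_{j\geq 0}\frac{1}{j!}\sum_{n_1\cdots n_j=n}b(n_1)\cdots b(n_j)\Big(\sum_{I\subseteq\{1,\ldots,j\}}(-1)^{|I|}f\Big(\prod_{i\in I}n_i\Big)\Big)^2\geq 0.
\]
The term $j=1$ shows that $w(n)\geq b(n)$ for $n>z$.

Expand the square as a sum over pairs $(I,I')$. Such a pair is the same as a partition of $\{1,\ldots,j\}$ into $I\cap I'$, $I\setminus I'$, $I'\setminus I$, and the rest. There are $j!/(j_1!j_2!j_3!j_4!)$ partitions with sizes $j_1,\ldots,j_4$, and the sign is $(-1)^{j_2+j_3}$. Therefore,
\[
\sum_n\frac{w(n)}{n^s}=G(s)P(s),\qquad P(s)=\sum_{g\leq z}\frac{\lambda^+(g)}{g^s}\Big(\sum_{h\leq z}\frac{\lambda^-(h)f(gh)}{h^s}\Big)^2.
\]
For $\re(s)\geq 0$, we have $|P(s)|\leq(z^2G(2))^3$. Since $\lambda^-$ is the Dirichlet inverse of $\lambda^+$, the inner sum equals $1/S(z)$ at $s=1$. Hence $P(1)=1/S(z)$.

Let $R$ be the residue of $G$ at $s=1$, and let $\epsilon=6/\log z$. We have $\epsilon\leq 1/\ell$ if $c$ is large. Integrating the bound for $-G'/G$ gives $G(1+\epsilon/2)\leq 2\sqrt e\,G(1+\epsilon)$ and $\epsilon G(1+\epsilon)\geq R/e$. Thus
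\[
S(z)\geq G(1+\epsilon)-z^{-\epsilon/2}G(1+\epsilon/2)\geq\tfrac12G(1+\epsilon)\gg R\log x.
\]

Now apply Lemma \ref{lem:weight} with the present $\ell$ and $T$, and move the contour to $\re(s)=\frac12$:
\begin{align*}
\sum_n\frac{w(n)}{n}\phi\Big(\log\frac xn\Big)&=\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}G(s)P(s)\Phi(s-1)x^{s-1}\,ds\\
&=RP(1)+O(z^6x^{-1/2}(CT^k)^{O(1)}).
\end{align*}
Here we used Lemma \ref{lem:L}, \eqref{eq:Phi}, the bound $\ell\geq k$, and the inequality $|t|+1\leq 2Te^{(|t|-T)_+}$. If $c$ is large, then the right side is $O(1/\log x)$. The left side is $\gg T\sum_{x<n\leq xe^{1/T}}b(n)/n$, and the theorem follows.
\end{proof}

For the rest of this section, $F$, $F_1$, and $F_2$ are as in Section \ref{sec:apps}. Zero repulsion for $F$ appears in \cite[Proposition 5.3]{KT}, with an extra factor of the degree. We use the same power sum method, which is due to Lagarias, Montgomery, and Odlyzko. Their inequality \cite[Theorem 4.2]{LMO} states that if $b_l>0$ and $0<|z_l|\leq|z_1|$ for all $l$, then there is an integer $j$ such that
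\begin{equation}\label{eq:LMO}
1\leq j\leq 24\sum_l\frac{b_l|z_l|}{b_1|z_1|},\qquad\re\sum_lb_lz_l^j\geq\frac{b_1|z_1|^j}{8}.
\end{equation}
We add a weight that depends on $j$. It lets us evaluate $F_1$, whose degree may be much larger than $\fd$, only on the real axis.

\begin{proposition}\label{prop:DH}
Let $\rho_0$ be a zero of $F$ with $\beta_0>\frac34$, assumed real if $\pi'=\tilde\pi$. Let $\rho$ be another zero with $\beta\geq -2$, where $\rho=\rho_0$ is allowed if $\rho_0$ is multiple. If $Y=\log(\cC(|\gamma_0|+|\gamma|+1)^\fd)$, then
\[
(1-\beta_0)Y\gg e^{-c(1-\beta)Y}.
\]
\end{proposition}
\begin{proof}
For $G\in\{F,F_1,F_2\}$ and $j\geq 1$, the Hadamard factorization of $(s-1)^{r_G}G(s)$ gives
\begin{equation}\label{eq:power}
\sum_n\frac{a_G(n)\Lambda(n)(\log n)^{2j-1}}{(2j-1)!\,n^{2+it}}=\frac{r_G}{(1+it)^{2j}}-\sum_{G(\omega)=0}\frac{1}{(2+it-\omega)^{2j}}.
\end{equation}
By \eqref{eq:CS} and \eqref{eq:Mertens}, $G'/G(2+it)\ll\log\cC$. Thus \eqref{eq:Hadamard} and the location of the trivial zeros give
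\begin{equation}\label{eq:squares}
\sum_{G(\omega)=0}|2+it-\omega|^{-2}\ll\log\cC+(\deg G)\log(|t|+1).
\end{equation}

Let $\tau$ be real. By \eqref{eq:CS}, we have $a_1(n)+2\re(a(n)z)+a_2(n)|z|^2\geq 0$ for every complex $z$. If $\pi'\neq\tilde\pi$, then we take $z=n^{-i\gamma_0}+\tau n^{-i\gamma}$ and obtain
\[
\big[a_1(n)+a_2(n)+2\re(a(n)n^{-i\gamma_0})\big]+2\tau\re\big[a(n)n^{-i\gamma}+a_2(n)n^{-i(\gamma-\gamma_0)}\big]+\tau^2[a_2(n)]\geq 0.
\]
If $\pi'=\tilde\pi$, then we use instead $[a(n)]+2\tau\re[a(n)n^{-i\gamma}]+\tau^2[a(n)]\geq 0$.

Sum either inequality over $n$ with the weights in \eqref{eq:power}. In each of the first two brackets, the polar terms cancel against the terms from $\rho_0$ up to $O(j(1-\beta_0))$. We choose $\tau=y^j/16$, where $y=(2-\beta)^{-2}\in[\frac1{16},1]$. The result is
\[
\re\sum_lb_lz_l^j\leq\frac{y^{2j}}{256}+O(j(1-\beta_0)),\qquad j\geq 1,
\]
where $b_l$ and $z_l$ do not depend on $j$. More precisely, each remaining zero gives a number $\zeta=(2+it-\omega)^{-2}$ with $|\zeta|\leq 1$. The pair $(b_l,z_l)$ is $(1,\zeta)$ or $(2,\zeta)$ in the first bracket, $(\frac18,y\zeta)$ in the second, and $(\frac1{256},y^2\zeta)$ in the third.

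The zero $\rho$ gives $z_l=y^2$ in the second bracket. We can therefore choose a term $z_1$ of largest modulus with $b_1\geq\frac18$ and $|z_1|\geq y^2$. Since $F_1$ occurs only with $t=0$ and $\deg F_2\leq\fd$, \eqref{eq:squares} gives $\sum b_l|z_l|\ll Y$. By \eqref{eq:LMO}, there is some $j\ll Y$ with $y^{2j}/64\leq y^{2j}/256+O(j(1-\beta_0))$. As $y^{2j}\geq e^{-4j(1-\beta)}$, the result follows.
\end{proof}

The next lemma is of Landau--Page type; compare \cite[Section 3]{HT2}.

\begin{lemma}\label{lem:one}
If $T\geq 1$, then $F$ has at most one zero with $|\gamma|\leq T$ and $\beta\geq 1-c'/\log(\cC T^\fd)$. If $\pi'=\tilde\pi$, then this zero is real.
\end{lemma}
\begin{proof}
Put $Y=\log(\cC T^\fd)$. Suppose that $\pi'=\tilde\pi$ and that $\rho$ is a nonreal zero in the region. Let $\epsilon=7c'/Y$ and $P(t)=\epsilon/(\epsilon^2+t^2)$. Since $1-\beta\leq\epsilon/7$, retaining $\rho$ and $\bar\rho$ in \eqref{eq:Hadamard} gives
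\[
-\re\frac{F'}{F}(1+\epsilon+it)\leq P(t)-\tfrac78(P(t-\gamma)+P(t+\gamma))+O(Y),\qquad|t|\leq 2T.
\]
Add these inequalities for $t=0,\gamma,2\gamma$ with weights $3,4,2$. Since $3+4\cos u+2\cos 2u\geq 0$, we obtain $0\leq-1/(2\epsilon)+O(Y)$, which is false for small $c'$. In all cases, two zeros in the region would now give $c'\gg e^{-O(c')}$ by Proposition \ref{prop:DH}. This is also false for small $c'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:class}]
Property (I) follows from \eqref{eq:CS} and \eqref{eq:Mertens}, and (II) from Lemma \ref{lem:L}. Let $W_i$ and $A_{T,i}$ be the quantities in (III) for $F_i$. By \eqref{eq:CS}, we have $A_T^2\leq A_{T,1}A_{T,2}$. Since $\deg F_2\leq\fd$, Theorem \ref{thm:BT} gives $A_{T,2}(u)\ll 1$ for $u\geq\cL(T)$. Applied to $F_1$ with $T=1$, it gives $\int_X^{X+1}A_{T,1}\leq W_1(X,X+2)\ll 1$ for $X\geq\cL(T)$. This proves (III).

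The repulsion inequality in (IV) follows from Proposition \ref{prop:DH}. Moreover, $F$ vanishes at $1-\bar\rho_0$ if $\rho_0$ is a zero of $\xi$, and at $\rho_0-2$ otherwise. Taking this zero as $\rho$ in Proposition \ref{prop:DH} gives $1-\beta_0\geq 1/Q$.
\end{proof}

\section{Proofs of the prime number theorems}\label{sec:final}

We will use the inequality
\begin{equation}\label{eq:nu}
\min\{1,(1-\beta)\log x\}\,x\ll x-\frac{x^\beta}{\beta},\qquad\tfrac12\leq\beta<1,\quad x\geq e^4,
\end{equation}
which follows from $1/\beta\leq e^{2(1-\beta)}$.

Let $L(s,\pi)\in\fS(m)$, and write $C=C(\pi)$. By the definition in \cite[Section 1]{KT}, it is an $L$-function of degree $m$ with $\re(\mu_j)\geq-1+1/m$, and it has the following properties.
\begin{enumerate}[(a)]
\item We have $\sum|a_\pi(n)|\Lambda(n)n^{-1-\epsilon}\leq m/\epsilon+m\log C+O(m^2)$ for $\epsilon>0$. For $T\geq 1$ and $x\geq cm^{182m^4}(CT)^{144m^3}$, we have $\sum_{x<n\leq xe^{1/T}}|a_\pi(n)|\Lambda(n)\ll mx/T$.
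\item For each $T>0$, the region $\beta\geq 1-\delta_\pi(T+3)$, $|\gamma|\leq T$ contains no zero, apart from at most one real zero.
\item The number $\beta_0$ is the largest real zero exceeding $\max\{\frac34,1-\delta_\pi(3)\}$, or $\frac12$ if there is none. In the first case, $\beta_0$ is simple, $1-\beta_0\geq C^{-cm}$, and every other nontrivial zero satisfies $(1-\beta_0)Y\gg e^{-c(1-\beta)Y}$ with $Y=m\log(C(|\gamma|+3)^m)$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:KT}]
By (a) and Lemma \ref{lem:L}, $L(s,\pi)\in\fL(Q,d,M)$ with $Q=C^{2cm^4}$, $d=cm^3$, and $M=cm$, for a large constant $c$. If $\beta_0>\frac12$, then (IV) holds. For nontrivial zeros this is (c), and for trivial zeros it follows from $e^{-(1-\beta)\cL(\gamma)}\leq Q^{-1/m}\leq 1-\beta_0$.

Write $\eta=\eta_\pi(x)$. Every zero $\rho\neq\beta_0$ with $\beta>\frac34$ satisfies $x^{1-\beta}(|\gamma|+3)\geq e^\eta$. Indeed, for $\gamma\neq 0$, this is (b) with $T=|\gamma|$. A real zero either satisfies $\beta\leq 1-\delta_\pi(3)$, or it lies below the zero $\beta_0$, in which case (b) gives $\beta<1-\delta_\pi(T+3)$ for all $T>0$.

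Take $H=\min\{e^\eta,x^{c_1/(2d)}\}$. Then $\cZ(x,H)\subseteq\{\beta_0\}$, and \eqref{eq:theta} holds for $x\geq Q^{2/c_1}$. Since $c_2\theta\leq\frac12$, we have
\[
H^{-1+c_2\theta}\leq e^{-(1-\vartheta)\eta}+x^{-c_1/(4d)}.
\]
If $\beta_0=\frac12$, then the first claim follows from Theorem \ref{thm:main}(i). Otherwise, (c) gives $\nu\geq x^{-c_1/(2d)}$ in the stated range, and the claim follows from Theorem \ref{thm:main}(ii) and \eqref{eq:nu}.

For the second claim, let $y=\log x/(\log C+\sqrt{\log x})\gg 1$. Taking $t=3e^y$ in the definition of $\eta$ gives $\eta\ll_by$. Hence $\vartheta\eta\ll_{m,b}1$ and $x^{-c'/m^3}\ll_{m,b}e^{-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} and Corollary \ref{cor:PIT}]
Take $c'\leq 1$ small, and then take $c$ large. We have $\log(\cC H^\fd)\leq\log\cC+\sqrt{\fd\log x}$, so
\begin{equation}\label{eq:H}
\frac{\log(\cC H^\fd)}{\log x}\leq\min\Big\{\frac{c'}{\log H},\ \frac1c+\frac{1}{\sqrt c}\Big\}.
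\end{equation}
A zero in $\cZ(x,H)$ thus has $|\gamma|+1<H$ and $1-\beta<c'/\log(\cC H^\fd)$. By Lemma \ref{lem:one}, there is at most one, and it is real if $\pi'=\tilde\pi$. Proposition \ref{prop:class} lets us apply Theorem \ref{thm:main} with $Q=(\cC H^\fd)^{O(1)}$, $d\ll\fd$, and $M\ll 1$. By \eqref{eq:H}, we have $\theta\leq c_1$ and $H^{c_2\theta}\ll 1$. Parts (i) and (ii) of Theorem \ref{thm:main} give the first two formulae.

Let $\pi'=\tilde\pi$. If $\rho_0$ exists, then $\rho_0=\beta_1$, and we use Theorem \ref{thm:main}(iii) and \eqref{eq:nu}. Otherwise, $x^{\beta_1}/\beta_1\leq 6x/H\leq x/2$, and the last formula follows from the first.

For Corollary \ref{cor:PIT}, take $\pi$ and $\pi'$ trivial. Then $\fd=n_K$, and $\log\cC\ll\log D_K+n_K\ll\log D_K$ by Minkowski's bound.
\end{proof}

It remains to prove Theorem \ref{thm:own}. A direct use of Theorem \ref{thm:density} would lose a factor that is exponential in $m/m'$. We avoid this by counting the zeros that are not sparse separately, with a Hal\'asz--Montgomery argument in the style of \cite{HB}.

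\begin{proof}[Proof of Theorem \ref{thm:own}]
Put $\kappa=m/m'\geq 1$ and $C=C(F)$. By \cite[Lemma 2.1]{KT},
\begin{equation}\label{eq:conductors}
\kappa^{-1}\log C(F_1)+\kappa\log C(F_2)\leq 4\log C.
\end{equation}
Also, $\deg F_2=\fd/\kappa$. By \eqref{eq:CS}, we have $2|a(n)|\leq a_1(n)/\kappa+\kappa a_2(n)$. So \eqref{eq:Mertens} and Lemma \ref{lem:L} give (I) and (II) with $M=\kappa$, $Q=C^{2c}$, and $d=c\fd$. We take $c$ large enough that Theorem \ref{thm:BT} gives $A_{T,2}(u)\ll 1$ for $u\geq\cL(T)$.

We first prove that
\begin{equation}\label{eq:owndensity}
N(\sigma,T)\leq(2\kappa)^{O(1)}e^{O((1-\sigma)\cL(T))},\qquad\sigma\leq 1,\quad T\geq 1.
\end{equation}
As before, we may assume that $0<\epsilon=1-\sigma\leq 10^{-4}$. Let $\alpha=\epsilon\cL(T)$ and $V=c'(\log(2\kappa)+\alpha)$, with $c'$ large. Since $A_T^2\ll A_{T,1}$ for $u\geq\cL(T)$, \eqref{eq:Mertens} and \eqref{eq:conductors} show that the left side of \eqref{eq:mean} is $O(1+\kappa\alpha)$. Lemma \ref{lem:Turan} therefore bounds the number of sparse zeros by $e^{O(V)}$.

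Among the ordinates of the zeros counted by $N(\sigma,T)$ that are not sparse, choose a maximal $\epsilon$-separated set $t_1,\ldots,t_R$. Put $\sigma'=1+2000\epsilon$. By \eqref{eq:Hadamard}, we have $\re(F'/F)(\sigma'+it_j)\gg V/\epsilon$ for each $j$. We sum over $j$ and apply \eqref{eq:CS} and the Cauchy--Schwarz inequality to obtain
\[
\Big(\frac{RV}{\epsilon}\Big)^2\ll\Big(\sum_n\frac{a_1(n)\Lambda(n)}{n^{\sigma'}}\Big)\sum_{j,l}\Big(-\re\frac{F_2'}{F_2}(\sigma'+i(t_j-t_l))\Big)\ll\Big(\frac1\epsilon+\kappa\cL(T)\Big)\Big(\frac R\epsilon+\frac{R^2\cL(T)}{\kappa}\Big).
\]
The last step uses \eqref{eq:Mertens} for $F_1$, \eqref{eq:Hadamard} for $F_2$, and \eqref{eq:conductors}. If $R\neq 0$, then $V^2\ll(1+\kappa\alpha)/R+\alpha+\alpha^2$. Since $c'$ is large, this forces $R\ll\kappa$. By maximality and \eqref{eq:disc}, the number of zeros that are not sparse is $O(\kappa(\kappa+\alpha))$. This proves \eqref{eq:owndensity}.

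Now multiply $\log Q$ and $d$ by a large constant, so that \eqref{eq:owndensity} implies \eqref{eq:B} with $\cE$ empty and $B=(2\kappa)^{O(1)}$. By choosing the constant in the hypothesis of the theorem small enough, we may assume that $\log(QH^d)\leq\frac12c_1\log x$. In the notation and range of \eqref{eq:Bprime}, we have
\[
W(v,v+y)^2\leq W_1(0,3U)\,W_2(v,v+y)\ll\kappa Uy,
\]
by \eqref{eq:Mertens}, \eqref{eq:conductors}, and Theorem \ref{thm:BT}. So we may take $B'\asymp\sqrt{\kappa U}$, and then
\[
\frac{B'}{\sqrt T}\ll\sqrt{\kappa U}\,x^{-c_1/d}\ll\sqrt{\kappa d}\,x^{-c_1/(2d)}\ll\frac{mm'}{H}.
\]
The theorem follows from Proposition \ref{prop:general}.
\end{proof}

\end{document}
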